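\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RCA}{\ensuremath{\mathbf{RCA}_0}}
\newcommand{\ATR}{\ensuremath{\mathbf{ATR}_0}}
\newcommand{\PCA}{\ensuremath{\boldsymbol\Pi^1_1\text{-}\mathbf{CA}_0}}
\newcommand{\NWT}{\ensuremath{\mathbf{NWT}}}
\newcommand{\WNWT}{\ensuremath{\mathbf{WNWT}}}
\newcommand{\CNWT}{\ensuremath{\mathbf{CNWT}}}
\newcommand{\CLT}{\ensuremath{\mathbf{CLT}}}
\newcommand{\N}{\mathbb N}
\newcommand{\Sq}[1]{[#1]^{\omega}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\init}{\sqsubset}
\newcommand{\tri}{\vartriangleleft}
\newcommand{\conc}{{}^\smallfrown}

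\title[Witnessing and continuous forms of Nash-Williams' theorem]
{On the logical strength of the witnessing and continuous forms of
Nash-Williams' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 03F35. Secondary: 03B30, 06A07}
\keywords{Better-quasi-ordering, reverse mathematics, continuous embedding}

\begin{document}
\maketitle

\begin{abstract}
Nash-Williams' theorem on transfinite sequences was proved in \PCA\ by
Marcone and in \ATR\ by Pakhomov and Sold\`a. We find the exact strength
of two stronger theorems. \ATR\ proves that every bad array of
transfinite sequences has a bad array of terms, even if the terms are
compared by an analytic or coanalytic relation. \PCA\ proves that the
countable linear orderings labelled by a better-quasi-ordering are
better-quasi-ordered by embeddings that are continuous from the left.
The latter theorem is equivalent to \PCA, and so is its restriction to
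transfinite sequences.
\end{abstract}

A quasi-ordering is a well-quasi-ordering, or wqo, when every infinite
sequence of its elements has a term lying below a later one. This
property passes from $Q$ to the finite sequences over $Q$, but not to the
transfinite ones. Nash-Williams \cite{NW} showed that the stronger
property of being a better-quasi-ordering, or bqo, does pass to
transfinite sequences. We write \NWT\ for this theorem, restricted to
countable sequences. Laver \cite{La} extended it to labelled linear
orderings, and van Engelen, Miller and Steel \cite{vEMS} showed that for
countable linear orderings the embeddings can be taken continuous.

We are concerned with the set existence axioms that these theorems need.
Marcone \cite{Ma} proved \NWT\ in \PCA, showed that it does not imply
\PCA, and conjectured that \ATR\ suffices. Towsner \cite{To} lowered the
upper bound, and Pakhomov and Sold\`a \cite{PS} proved the conjecture. By
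a theorem of Shore \cite{Sh}, completed by Freund and Manca \cite{FM},
\NWT\ implies \ATR. Further progress must therefore strengthen the
theorem rather than weaken the system. We do this in two directions.

\NWT\ says that if there is a bad array of sequences over $Q$ then there
is some bad array in $Q$. The classical proof, as presented in
\cite{Si85}, gives more: the second array is obtained by selecting a term
from each sequence of the first. Such an array is called a
\emph{witness}. The known constructions of witnesses go through minimal
bad arrays, which are not available in \ATR\ (see \cite{Ma}), and the
theorem of \cite{PS} does not assert that one exists.

\begin{thmA}
\ATR\ proves that every bad array of countable transfinite sequences has
a witness. The terms may be compared by any binary relation on a
countable set, or by any $\Sigma^1_1$ or $\Pi^1_1$ relation between
subsets of $\N$. For arrays of finite sequences the witness can be
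defined on a subbarrier of the given barrier.
\end{thmA}

The proof is independent of \cite{PS}. It uses neither Higman's theorem
nor indecomposable sequences, and rests on a fixed point lemma modelled
on the theorem of Knaster and Tarski. Theorem A cannot be extended to
linear orderings, because \ATR\ does not prove Fra\"\i ss\'e's conjecture
(Chopra \cite{Ch}). In \PCA, the system of Marcone's theorem, we can
treat all countable linear orderings and obtain continuity as well. For
this result \PCA\ is optimal.

\begin{thmB}
The following are equivalent over \RCA:
\begin{enumerate}
\item \PCA;
\item if $Q$ is a countable bqo, the $Q$-labelled countable linear
orderings are bqo under left continuous embeddings;
\item if $Q$ is a countable bqo, the countable transfinite sequences over
$Q$ are wqo under continuous embeddings.
\end{enumerate}
Over \ATR, (3) for sequences of length less than $\omega^\omega$ already
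implies \PCA. For each fixed $n$, \ATR\ proves (3) for sequences of
length less than $\omega^n$.
\end{thmB}

Statement (2) contains \NWT\ and Laver's theorem for countable labelled
orderings, and hence also Fra\"\i ss\'e's conjecture, which Montalb\'an
\cite{Mo} proved in \PCA. From \cite{Mo} we take the idea of following a
bad array down well-founded trees to a $\Delta^0_2$ limit. Our
decomposition of linear orderings is in the tradition of \cite{La}. The
reversal uses an ordering due to Pouzet, and a way of bounding branches
of trees, both of which appear in Marcone's proof that the set of bqos is
$\Pi^1_2$-complete \cite{Ma2}. The theorem of \cite{vEMS} gives
continuity from both sides. Theorem B shows that it implies \PCA, but we
do not determine its exact strength.

Section~\ref{sub} collects what we need about subsystems of second order
arithmetic, and section~\ref{bqo} contains the fixed point lemma. The
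theorems under study are stated precisely in section~\ref{seq}. We prove
Theorem A in section~\ref{atr}, and Theorem B in sections~\ref{pca}
and~\ref{rev}.

\section{Subsystems of second order arithmetic}\label{sub}

Our reference for \RCA, \ATR\ and \PCA\ is \cite{Si}. A system named in
parentheses at the start of a statement is one in which the statement is
proved.

We identify subsets of $\N$ with their increasing enumerations, and
$\Sq A$ is the class of infinite subsets of $A$. We write $X[k]$ for the
initial segment of $X$ of length $k$, and $h\init X$ if $h=X[k]$ for some
$k$. Deleting the least element of $X$ gives $X^-$, and deleting the
first $j$ elements gives $X^{-j}$. Put $H/n=\{m\in H\mid m>n\}$, and for
finite $h$ put $H/h=H/\max h$, with $H/\emptyset=H$. The notation $hY$
stands for $h\cup Y$ and presupposes that $Y$ lies above $h$.

\begin{theorem}\label{facts}
\ATR\ proves the following.
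\begin{enumerate}
\item $\Sigma^1_1$ choice and $\Delta^1_1$ comprehension.
\item Of any two well-orderings, one is isomorphic to an initial segment
of the other.
\item No $\Sigma^1_1$ formula, even with parameters, defines the class of
well-orderings.
\item The open Ramsey theorem: if $C\subseteq\Sq\N$ is open, there is an
infinite $H$ such that $\Sq H$ is contained in $C$ or disjoint from it.
\end{enumerate}
\PCA\ proves that every set belongs to a countable coded $\beta$-model,
and such models satisfy \ATR. Over \ATR, \PCA\ follows from the statement
that for every tree the set of nodes lying on an infinite path exists.
\end{theorem}
\begin{proof}
See \cite{Si}, sections V.1, V.2, V.8, V.9, VI.1 and VII.2.
\end{proof}

We need the Ramsey theorem for countably many sets at once.

\begin{lemma}\label{ramsey}
Let $\langle C_k\rangle$ be a sequence of subsets of $\Sq\N$. There is an
infinite $H$ such that, whenever $n\in H$, $k\le n$ and
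$h\subseteq\{0,\dots,n\}$, the truth value of $hY\in C_k$ is the same for
all $Y\in\Sq{H/n}$. This is provable in \ATR\ for clopen sets, and in
\PCA\ for open sets.
\end{lemma}
\begin{proof}
Suppose the sets are clopen. For $Y$ above $n$, let $v_n(Y)$ be the
finite list of the truth values in question. Let $u_n(Y)$ be the shortest
nonempty initial segment of $Y$ from which the codes decide $v_n(Y)$. Let
$H$ be homogeneous for the clopen set
\[C=\{\{n\}Y\mid v_n(Y)=v_n(Y\setminus u_n(Y))\}.\]
Fix $n\in H$, and put $Y_0=H/n$ and $Y_{i+1}=Y_i\setminus u_n(Y_i)$.
There are $i<j$ with $v_n(Y_i)=v_n(Y_j)$, and then
$\{n\}u_n(Y_i)Y_j\in C$. So $\Sq H\subseteq C$. Given
$Y,Y'\in\Sq{H/n}$, take $Z\in\Sq H$ above both $u_n(Y)$ and $u_n(Y')$.
Then $v_n(Y)=v_n(Z)=v_n(Y')$.

Suppose the sets are open, and take a countable coded $\beta$-model $M$
containing their sequence. Put $H_0=\N$ and $n_i=\min H_i$. Let $H_{i+1}$
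be the first infinite subset of $H_i/n_i$ in $M$ that is homogeneous in
$M$ for the finitely many open sets $\{Y\mid hY\in C_k\}$ with $k\le n_i$
and $h\subseteq\{0,\dots,n_i\}$. This recursion is arithmetical in $M$.
Homogeneity is $\Pi^1_1$, hence absolute, so $H=\{n_i\mid i\in\N\}$ is as
required.
\end{proof}

\section{Bqo theory and a fixed point lemma}\label{bqo}

\begin{definition}
A \emph{block} is a set $B$ of nonempty finite subsets of $\N$, with
infinite union $A$, such that each $X\in\Sq A$ has exactly one initial
segment in $B$. It is a \emph{barrier} if none of its members is a proper
subset of another. We write $s\tri t$ if $s\init X$ and $t\init X^-$ for
some $X$. An \emph{array} is a function $f$ defined on a barrier. It is
\emph{bad} for a binary relation $R$ if $f(s)\mathrel Rf(t)$ fails
whenever $s\tri t$. A quasi-ordered set or class is \emph{bqo} if no
array with values in it is bad.
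\end{definition}

A function $f$ on a block codes a \emph{locally constant} function on
$\Sq A$, given by $f(X)=f(s)$ for $s\init X$. It is bad exactly when
$f(X)\mathrel Rf(X^-)$ fails for all $X$. Provably in \ATR, every block
contains a barrier \cite[section 2]{Ma}, so a bad locally constant
function restricts to a bad array. We may always reindex so that $A=\N$.
By the clopen Ramsey theorem, disjoint unions and products of two bqos
are bqo.

A statement that the values of finitely many locally constant functions
stand in an arithmetical relation for all $X$, or for some $X$, is
arithmetical in their codes. We use this without further comment.

The next lemma replaces the minimal bad array lemma. The theorem of
Knaster and Tarski finds a fixed point of a monotone operator $\Phi$ as
the supremum of all $a$ with $a\le\Phi a$. We take the supremum only over
a countable family chosen in advance, so that it can be formed
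arithmetically.

\begin{lemma}\label{fixed}
(\ATR) Let $W$ be a well-ordering with least element $0$ and greatest
element $\infty$. Let $X\mapsto\varphi_X$ be a locally constant
assignment, on $\Sq\N$, of non-decreasing maps
$\varphi_X\colon W\to W\setminus\{\infty\}$. Then there are an infinite
$K$ and a locally constant $c\colon\Sq K\to W\setminus\{\infty\}$ such
that, for all $X\in\Sq K$,
\[\varphi_X(c(X^-))=c(X)=\varphi_X(c(X^-)+1).\]
\end{lemma}
\begin{proof}
For locally constant $a\colon\Sq\N\to W$ put
$\Phi a(X)=\varphi_X(a(X^-))$. For finite $h$ and $Y$ above $h$, let
$\varphi^\emptyset_Y$ be the identity, and let
$\varphi^h_Y=\varphi_{hY}\circ\varphi^{h^-}_Y$ if $h\ne\emptyset$. Put
$a^h(Y)=\varphi^h_Y(a(Y))$. Then
\begin{equation}\label{push}
a^h(Y)=(\Phi^{|h|}a)(hY),\qquad
a^{hu}(Y)=\varphi^h_{uY}(a^u(Y))=(\Phi^{|u|}a)^h(uY).
\end{equation}
For $\beta\in W$, let $t_{h,\beta}(Y)$ be the least $j$ with
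$\varphi^h_Y(j)\ge\beta$. If there is none, or if $Y$ is not above $h$,
let it be $\infty$. For $Y$ above $h$ and $j<\infty$ we have
\begin{equation}\label{thr}
\varphi^h_Y(j)<\beta\iff j<t_{h,\beta}(Y).
\end{equation}
Let $\mathcal A$ be the countable family of the locally constant
functions $t_{h,\beta}$.

\emph{Forming the supremum.} Apply lemma~\ref{ramsey} to the clopen
conditions $a(Y)\le\Phi a(Y)$ and $\beta\le a^h(Y)$, for all
$a\in\mathcal A$, $h$ and $\beta$, and obtain $H$. Say that a condition
holds \emph{almost everywhere} (a.e.) if it holds on $\Sq{H/n}$ for some
$n$. Each of the listed conditions either holds a.e.\ or fails a.e. Let
\[P=\{a\in\mathcal A\mid a\le\Phi a\text{ a.e.}\},\qquad
Z(h)=\{\beta\mid\exists a\in P\ (\beta\le a^h\text{ a.e.})\}.\]
The constant function $t_{\emptyset,0}=0$ is in $P$, and each $a\in P$ is
less than $\infty$ a.e. So $Z(h)$ is a nonempty initial segment of $W$
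that omits $\infty$. Let $\lambda(h)$ be the least element outside
$Z(h)$, and put $b_h=t_{h,\lambda(h)}$.

Every $a\in P$ satisfies $a^h<\lambda(h)$ a.e., and so $a<b_h$ a.e.\ by
\eqref{thr}. Hence $b_h\notin P$, which means that $\Phi b_h<b_h$ a.e. If
$\lambda(h)$ is a successor $\beta+1$, choose $a_h\in P$ with
$a_h^h\ge\beta$ a.e.

Passing to an infinite subset of $H$ changes neither $P$ nor $\lambda$.
So we may thin $H$, one element at a time, until the following hold on
$\Sq{H/h}$ for every finite $h\subset H$:
\begin{align}
&\Phi b_h<b_h,\label{down}\\
&a_h\le\Phi a_h\text{ and }a_h^h\ge\beta,\quad
\text{if }\lambda(h)=\beta+1.\label{up}
\end{align}
Let $a\in P$, $hu\subset H$ and $u\ne\emptyset$. By \eqref{down} and
monotonicity, $\Phi^{|u|}b_h\le\Phi b_h$ on $\Sq{H/h}$. Since $a<b_h$
a.e., it follows from \eqref{push}, \eqref{thr} and \eqref{down} that for
almost every $Y$
\begin{equation}\label{bound}
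a^u(Y)\le\Phi b_h(uY)\quad\text{and}\quad
a^{hu}(Y)\le(\Phi b_h)^h(uY)<\lambda(h).
\end{equation}
In particular $\lambda(hu)\le\lambda(h)$.

\emph{Definition of $c$.} Let $X\in\Sq H$. The sequence $\lambda(X[k])$
is non-increasing, so it is constant from some $h\init X$ on. Write
$X=hY$ and $v=(\Phi b_h)^h(Y)$. If $u\init Y$ is long enough to determine
this value, \eqref{bound} gives $\lambda(hu)\le v+1\le\lambda(h)$. So
$\lambda(h)$ is a successor.

Conversely, suppose $h\subset H$ and $\lambda(h)=\beta+1$. For
$hu\subset H$, \eqref{push} and \eqref{up} give
$a_h^{hu}(Y)\ge a_h^h(uY)\ge\beta$ for almost every $Y$, so
$\lambda(hu)=\lambda(h)$. We can therefore define a locally constant $c$
on $\Sq H$ by $c(X)+1=\lambda(h)$, where $h$ is any initial segment of
$X$ at which $\lambda$ is a successor. For such $h$ we have $a^h\le c(X)$
a.e.\ for all $a\in P$, with equality a.e.\ for $a=a_h$.

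\emph{The first equality.} Take $h\init X$ so long that it determines
$\varphi_X$ and that both $\lambda(h)$ and $\lambda(h^-)$ are successors.
Then $a^h=\varphi_X\circ a^{h^-}$ for every $a$. Taking $a=a_h$ gives
$c(X)\le\varphi_X(c(X^-))$. Taking $a=a_{h^-}$ gives the reverse
inequality.

\emph{The second equality.} Choose an infinite $K\subseteq H$ such that
the second equality holds everywhere on $\Sq K$ or fails everywhere on
it. Suppose it fails. Then $d=c+1$ satisfies $d\le\Phi d$ on $\Sq K$.
Take $X=hY\in\Sq K$ with $\lambda(h)=d(X)$.

For $Y'\in\Sq{K/h}$, choose a nonempty $u\init Y'$ that determines
$\Phi b_h(Y')$ and at which $\lambda$ is a successor. The first part of
\eqref{bound}, with $a=a_u$, gives $c(Y')\le\Phi b_h(Y')<b_h(Y')$. Thus
$d\le b_h$ on $\Sq{K/h}$, and
\[d(Y)\le\Phi d(Y)\le\Phi b_h(Y)<b_h(Y).\]
By \eqref{thr}, $\varphi^h_Y(d(Y))<\lambda(h)=d(X)$. But iterating
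$d\le\Phi d$ gives $d(X)\le(\Phi^{|h|}d)(X)=\varphi^h_Y(d(Y))$, a
contradiction.
\end{proof}

\section{Transfinite sequences and labelled orderings}\label{seq}

\begin{definition}
Let $R$ be a binary relation on $Q$. A \emph{$Q$-sequence} is a function
$\sigma$ from a countable well-ordering $\lh(\sigma)$ to $Q$. We write
$\sigma\le_R\tau$ if there is a strictly increasing
$e\colon\lh(\sigma)\to\lh(\tau)$ with $\sigma(i)\mathrel R\tau(e(i))$ for
all $i$.

A \emph{witness} for an array $\langle\sigma_s:s\in B\rangle$ of
$Q$-sequences is an $R$-bad array $g\colon B'\to Q$ such that each
$t\in B'$ extends some $s\in B$ and $g(t)$ is a term of $\sigma_s$. We
denote by \WNWT\ the statement that, for every countable $Q$ and every
$R$, each $\le_R$-bad array of $Q$-sequences has a witness.
\end{definition}

\begin{definition}
A point of a linear ordering is a \emph{limit} if it is not the least
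point and has no immediate predecessor. Let $(Q,\preceq)$ be a
quasi-ordering, and let $I$ and $J$ be countable linear orderings whose
points $x$ carry labels $\ell(x)\in Q$. We write $I\le_cJ$ if there is a
strictly increasing $f\colon I\to J$ such that $\ell(x)\preceq\ell(f(x))$
for all $x$, and $f(x)=\sup_{y<x}f(y)$ for every limit $x$. Such an $f$
is a \emph{left continuous embedding}.

We denote statements (2) and (3) of Theorem B by \CLT\ and \CNWT.
\end{definition}

The relation $\le_c$ is a $\Sigma^1_1$ quasi-ordering, and the inclusion
of a convex subset is left continuous. Between well-orderings, left
continuity is just continuity for the order topology.

A partition of $I$ into convex pieces is \emph{clean} if no piece has a
limit of $I$ as its least point. In that case we call $I$ a \emph{clean
sum} of the pieces. Left continuous embeddings of the pieces of a clean
sum, with ranges in the right order, combine to a left continuous
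embedding of $I$.

\section{\ATR\ proves \WNWT}\label{atr}

\begin{theorem}\label{witness}
\ATR\ proves \WNWT. If the given array consists of finite sequences, the
witness can be taken with $B'\subseteq B$.
\end{theorem}
\begin{proof}
Let $X\mapsto\sigma_X$ be a bad array, defined on $\Sq\N$. Let $W$ be the
sum of all the lengths, followed by a point $\infty$. By
theorem~\ref{facts} we may regard each length as an initial segment of
$W\setminus\{\infty\}$.

As in \cite[section 3]{Ma}, we try to embed $\sigma_X$ into
$\sigma_{X^-}$ greedily. By transfinite recursion on $i<\lh(\sigma_X)$,
let $e(i)$ be the least $j<\lh(\sigma_{X^-})$ that exceeds all earlier
values of $e$ and satisfies $\sigma_X(i)\mathrel R\sigma_{X^-}(j)$. Since
the array is bad, there is a first $i_0<\lh(\sigma_X)$ for which no such
$j$ exists. For $j\in W$, let $\varphi_X(j)$ be the least $i\le i_0$ such
that $i=i_0$ or $e(i)\ge j$. This map is non-decreasing, takes its values
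below $\lh(\sigma_X)$, and is locally constant in $X$.

Let $K$ and $c$ be given by lemma~\ref{fixed}. Then $c(X)<\lh(\sigma_X)$
for all $X\in\Sq K$. Put $i=c(X)$ and $j=c(X^-)$. Since $\varphi_X(j)=i$,
all the values $e(i')$ with $i'<i$ are below $j$. If
$\sigma_X(i)\mathrel R\sigma_{X^-}(j)$ held, then $e(i)$ would be defined
and at most $j$. This would give $\varphi_X(j+1)>i$, contrary to the
lemma. So $X\mapsto\sigma_X(c(X))$ is bad. Its restriction to a barrier
that determines both $\sigma_X$ and $c(X)$ is a witness.

Suppose now that the sequences are finite, so that the values of $c$ may
be identified with natural numbers. Apply lemma~\ref{ramsey} inside $K$
to the sets $\{X\mid c(X)=k\}$, obtaining $H$. Thin $H$ to a set $H'$
such that, for each $s\in B$ with $s\subset H'$, the set $H'/s$ lies
above some $n\in H$ with $n\ge\max s$ and $n\ge\lh(\sigma_s)$. On
$\Sq{H'}$ the value $c(X)$ then depends only on the initial segment of
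$X$ in $B$.
\end{proof}

\WNWT\ implies \NWT\ over \RCA, so it is equivalent to \ATR. The clause
on finite sequences gives in \ATR\ the statement that, if $Q$ has no bad
array on a subbarrier of $B$, then neither do the finite sequences over
$Q$. This statement was proved in stronger systems in \cite{Ma} and
\cite{To}.

\ATR\ cannot in general form the restriction of a $\Sigma^1_1$ or
$\Pi^1_1$ relation to a countable set. The following corollary, which
completes Theorem A, gets around this by using that $R$ in
theorem~\ref{witness} need not be transitive.

\begin{corollary}\label{analytic}
(\ATR) Let $\rho(U,V)$ be a $\Sigma^1_1$ or $\Pi^1_1$ formula, possibly
with parameters. Every $\le_\rho$-bad array of countable sequences of
subsets of $\N$ has a witness. If the sequences are finite, the witness
can be defined on a subbarrier.
\end{corollary}
\begin{proof}
Number the positions of all the sequences in the array, and view $\rho$
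as a relation between these numbers. By theorem~\ref{witness} it suffices
to find a \emph{set} $R\supseteq\rho$ for which the array is still bad.
There is a sequence of linear orderings $K_{mn}$ such that $\rho(m,n)$
holds exactly when $K_{mn}$ is ill-founded (in the $\Sigma^1_1$ case), or
exactly when it is well-ordered (in the $\Pi^1_1$ case).

For a linear ordering $A$, let $D_A(m,n)$ be the $\Sigma^1_1$ statement
that $K_{mn}$ is ill-founded or $A$ embeds into it. If $A$ is
ill-founded, $D_A(m,n)$ just says that $K_{mn}$ is ill-founded. If $A$ is
well-ordered, $D_A(m,n)$ fails exactly when $K_{mn}$ embeds into a proper
initial segment of $A$, so $D_A$ exists by $\Delta^1_1$ comprehension.

In the $\Sigma^1_1$ case, consider the property of $A$ that the array is
not bad for $\le_{D_A}$. It is $\Sigma^1_1$, by $\Sigma^1_1$ choice, and
it fails for every ill-founded $A$. By theorem~\ref{facts}(3) it fails
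for some well-ordering $A$. Take $R=D_A$.

In the $\Pi^1_1$ case, consider the property of $A$ that there is a set
$R$ such that the array is $\le_R$-bad and $D_A(m,n)$ holds for all
$(m,n)\notin R$. This is $\Sigma^1_1$, because badness is certified by
the failure of the greedy recursions. It holds for every well-ordering
$A$, with $R$ the complement of $D_A$, since then $R\subseteq\rho$. So it
holds for some ill-founded $A$, and the corresponding $R$ contains
$\rho$.
\end{proof}

\section{\PCA\ proves \CLT}\label{pca}

We start with an abstract form of the argument of Montalb\'an \cite{Mo}
for well-founded trees.

\begin{lemma}\label{trees}
(\PCA) Let $(P,\le)$ be a countable quasi-ordering, and let $l$ map $P$
into a countable bqo. Suppose that each $p\in P$ is given a set of
elements of $P$, called its children, so that:
\begin{enumerate}
\item there is no infinite sequence in which each term is a child of the
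preceding one;
\item every child of $p$ is below $p$;
\item if $l(p)\preceq l(q)$ and every child of $p$ is below some child of
$q$, then $p\le q$.
\end{enumerate}
Then $P$ is bqo.
\end{lemma}
\begin{proof}
Add a new element $p^\flat$ for each $p\in P$. The only \emph{option} of
$p$ is $p^\flat$, and the options of $p^\flat$ are the children of $p$.
Extend $\le$ to a relation $\trianglelefteq$ as follows. Put
$p\trianglelefteq q^\flat$ if $p$ is below a child of $q$. Put both
$p^\flat\trianglelefteq q$ and $p^\flat\trianglelefteq q^\flat$ if every
child of $p$ is below a child of $q$. By (2), if $u\trianglelefteq v'$
and $v'$ is an option of $v$, then $u\trianglelefteq v$.

Suppose $f_0$ is a bad array in $P$. Let $f_{k+1}(X)$ be the first option
$u$ of $f_k(X)$ with $u\ntrianglelefteq f_k(X^-)$, or $f_k(X)$ if there
is no such option. Each $f_k$ is locally constant and bad. By (1) the
sequence $f_k(X)$ is eventually constant, say with value $F(X)$. Then
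$F(X)\ntrianglelefteq F(X^-)$, although every option of $F(X)$ is
$\trianglelefteq F(X^-)$. So $F(X)$ and $F(X^-)$ are not both new. If
both lie in $P$, then $l(F(X))\npreceq l(F(X^-))$ by (3).

Apply lemma~\ref{ramsey} to the open sets
$C_k=\{X\mid\exists j>k\ f_j(X)\ne f_k(X)\}$, obtaining $H$. Given
$X\in\Sq H$, choose $k$ with $X\notin C_k$, and then $h\init X$ that
determines $f_k(X)$ and has $\max h\ge k$. Then $F(hY)=f_k(X)$ for all
$Y\in\Sq{H/h}$. The pairs $(h,k)$ of this kind form an arithmetical set,
so $F$ has a code as a locally constant function on $\Sq H$. By the
clopen Ramsey theorem we may assume that the values of $F$ are all new or
all in $P$. The first case is impossible, and in the second $l\circ F$ is
bad.
\end{proof}

In the next three lemmas we reason in \PCA\ and fix a countable linear
ordering $L$ labelled by a countable bqo $Q$. Embeddings are understood
in the sense of $\le_c$. A \emph{segment} is a set $(c,d]$ with $c<d$ in
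$L$. A partition into segments is always clean.

On any countable list of convex subsets of $L$ the relation $\le_c$
exists by $\Sigma^1_1$ comprehension, and $\Sigma^1_1$ choice provides
embeddings for all related pairs. The recursions and inductions below are
arithmetical in these data.

\begin{lemma}\label{forth}
Let $I\subseteq L$ be convex and partitioned into convex pieces of two
kinds. An \emph{ordinary} piece does not have a limit of $I$ as its least
point. A \emph{special} piece is a singleton $\{x\}$, where $x$ is a
limit of $I$ and no piece is cofinal below $x$. Suppose that a set of
segments, called large, satisfies:
\begin{enumerate}
\item every large segment contains two disjoint large segments;
\item every ordinary piece embeds into every large segment;
\item if $\{x\}$ is special, every large segment contains a point $y$
such that $\ell(x)\preceq\ell(y)$ and $(c,y]$ contains a large segment
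for all $c<y$.
\end{enumerate}
Then $I$ embeds into every large segment $V$.
\end{lemma}
\begin{proof}
Fix an enumeration of $L$. Enumerate the pieces and place them in $V$ one
at a time. We ensure that each gap left by the images, including the two
at the ends, contains a large segment. To place the $n$th piece, take a
large segment in the gap where it belongs, and three disjoint large
segments inside that one. Map the piece into the middle one by (2) or
(3).

We take one precaution. Suppose the gap is bounded on the right by the
image $y$ of a special piece. Then we choose the large segment above
those of the first $n$ points of $L$ that lie below $y$. This is possible
by (3) and (1).

The resulting map is left continuous at the points of ordinary pieces.
Let $\{x\}$ be special. As no piece is cofinal below $x$, there are
infinitely many stages at which a piece is placed in the gap just left of
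the image of $x$. So the precaution gives continuity at $x$.
\end{proof}

Call a segment \emph{tame} if the segments contained in it are wqo. The
set of tame segments exists by $\Pi^1_1$ comprehension. A segment $I'$ is
\emph{small in} $I$ if $I'\subseteq I$ and $I\nleq_cI'$. A sequence of
segments, each small in the preceding one, is bad. So this relation is
well-founded on tame segments.

\begin{lemma}\label{tame}
The tame segments are bqo.
\end{lemma}
\begin{proof}
\emph{Germs.} A \emph{left germ} is a set $\{x\in A\mid x>a\}$, where $A$
is an initial part of $L$ with no greatest point and $a\in A$. Its
\emph{inner} segments are the $(c,d]$ with $a\le c$ and $d\in A$. A
\emph{right germ} is a set $\{x\in D\mid x\le b\}$, where $D$ is a final
part of $L$ with no least point and $b\in D$. Its inner segments are the
$(c,d]$ with $c\in D$ and $d\le b$. So a germ is a sum of inner segments
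in order type $\omega$ or $\omega^*$. It is \emph{stable} if each inner
segment embeds into inner segments arbitrarily close to its open end. We
use two facts.

(a) If the inner segments are wqo, the germ becomes stable when $a$ (or
$b$) is moved close enough to the open end. Otherwise repeated shrinking
produces a bad sequence of inner segments.

(b) Let $G$ and $G'$ be both left germs or both right germs, with $G'$
stable. Suppose every inner segment of $G$ is a finite clean sum of sets
that embed into inner segments of $G'$. Then $G$ embeds into $G'$, and
for left germs the embedding can be taken cofinal. Indeed $G$ is a clean
sum of such sets in type $\omega$ or $\omega^*$, and we embed them one
after another into inner segments approaching the open end of $G'$.

\emph{Atoms.} To each tame segment $I=(a,b]$ we attach at most two convex
subsets, called atoms. Formally an atom is a pair that also records $I$.
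If $I$ embeds into each of two disjoint subsegments, we call $I$
\emph{rich} and attach $I$ itself. If $I$ is not rich and is a finite sum
of segments small in $I$, we attach nothing.

In the remaining case, let $A$ consist of the points $c\le a$ and the
points $c\in I$ for which $(a,c]$ is a finite sum of segments small in
$I$. This is an initial part of $L$ that omits $b$. Let $D$ be its
complement. Then $I$ embeds into every subsegment $(c,d]$ with $c\in A$
and $d\in D$, since otherwise $d$ would be in $A$. As $I$ is not rich,
every subsegment $(c,d]$ with $d\in A$ or $c\in D$ is small in $I$.

If $A$ has a greatest point, call it $a'$. Otherwise use (a) to choose
$a'\ge a$ in $A$ so that $\{x\in A\mid x>a'\}$ is a stable left germ. In
both cases put $G=\{x\in A\mid x>a'\}$.
\begin{itemize}
\item If $D$ has a least point $x$, attach $G\cup\{x\}$. We have
$I=(a,a']+(G\cup\{x\})+(x,b]$.
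\item If not, choose $b'\le b$ in $D$ so that $G^*=\{x\in D\mid x\le
b'\}$ is a stable right germ. Attach $G^*$, and also $G$ if it is
nonempty. We have $I=(a,a']+G+G^*+(b',b]$.
\end{itemize}
These sums are clean, and their outer terms are empty or small in $I$. By
induction, every tame segment is a finite clean sum of atoms attached to
its subsegments. By theorem~\ref{witness}, applied to finite sequences of
atoms, it suffices to show that the atoms are bqo under $\le_c$.

\emph{Labels and children.} We use lemma~\ref{trees}. An atom
$G\cup\{x\}$ gets the label $\ell(x)$. Atoms that are left germs and
right germs get new labels $+$ and $-$ respectively. The children of an
atom of these three kinds are the atoms attached to inner segments of its
germ. There are none if the germ is empty.

A point $x$ of a rich atom $I$ is \emph{heavy} if $I\le_c(c,x]$ for all
$c<x$. As $I$ is infinite, a heavy point is a limit of $I$. The label of
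$I$ is the set of the labels of its heavy points. Its children are the
atoms attached to segments small in $I$.

We order these sets of labels by domination: each element of the first
set is below an element of the second. Listing the sets as sequences, we
see from theorem~\ref{witness} that they form a bqo. We order all the
labels by taking the disjoint union of the four kinds, which is again a
bqo.

A child of an atom attached to $I$ is a convex subset of that atom, and
is attached to a segment small in $I$. This gives conditions (1) and (2)
of lemma~\ref{trees}. For (3), suppose that the label of $J$ is below
that of $J'$, and that every child of $J$ embeds into a child of $J'$.

If $J$ and $J'$ are germs, (b) gives $J\le_cJ'$. Suppose $J=G\cup\{x\}$
and $J'=G'\cup\{x'\}$. We send $x$ to $x'$. If $G\ne\emptyset$ then $J$
has children, so $G'\ne\emptyset$, and we embed $G$ cofinally into $G'$
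by (b).

Finally let $J$ and $J'$ be rich. Call a segment large if $J'$ embeds
into it. Since $J'$ is rich, each large segment is a sum of two large
segments. We partition $J$ by running through its points. If $x$ is not
yet covered and is heavy, we take $\{x\}$ as a special piece. If $x$ is
not yet covered and is not heavy, we take as an ordinary piece a segment
$(c,x]$ that is small in $J$ and disjoint from the earlier pieces. This
is possible because every piece has a greatest point. For the same reason
no piece is cofinal below a heavy point.

Each ordinary piece is a finite clean sum of children of $J$. These all
embed into $J'$, so the piece embeds into every large segment. If $x$ is
heavy in $J$, there is a heavy point $z$ of $J'$ with
$\ell(x)\preceq\ell(z)$. An embedding of $J'$ into a large segment sends
$z$ to a point $y$ such that, by left continuity, $(c,y]$ is large for
all $c<y$. So lemma~\ref{forth} gives $J\le_cJ'$.
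\end{proof}

\begin{lemma}\label{alltame}
Every segment is tame.
\end{lemma}
\begin{proof}
Call a convex set \emph{simple} if it is a sum of tame segments indexed
by an interval of $\mathbb Z$, possibly followed by its supremum when
this interval is unbounded above. Such a set is described by two
sequences of tame segments of length at most $\omega$, one of them read
backwards, and possibly the label of the supremum. An embedding between
two sequences of length $\omega$ is cofinal. So by lemma~\ref{tame} and
theorem~\ref{witness} the simple sets are wqo. It follows that a segment
is tame as soon as each of its subsegments is a clean sum of at most two
simple sets.

Put $c\sim d$ if $c=d$ or the segment between $c$ and $d$ is tame. By the
last remark this is an equivalence relation, and its classes are convex.

We claim that no two classes $E<E'$ are adjacent. Suppose they are, and
take $c\in E$. Suppose first that $E'$ has a least point $y$. If $y$ has
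an immediate predecessor, the two are equivalent. If $y$ is a limit,
every subsegment of $(c,y]$ is simple, and so $c\sim y$. Both conclusions
are absurd, so $E'$ has no least point. But then, for $d\in E'$, every
subsegment of $(c,d]$ is a clean sum of at most two simple sets. This
gives $c\sim d$, and the claim is proved.

Assume that there is more than one class, and call a segment \emph{wide}
if it is not tame. The classes are densely ordered. So every wide segment
contains two disjoint wide segments and infinitely many classes. For a
class $E$, let $E^\circ$ be $E$ without its least point, if it has one.
Then $E^\circ$ is empty or simple.

There is a wide segment $I_0$ such that, for every class
$E\subseteq I_0$ and every wide $V\subseteq I_0$:
\begin{itemize}
\item $E^\circ$ embeds into $F^\circ$ for some class $F\subseteq V$;
\item if $E$ has a least point, its label is below the label of the least
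point of some class contained in $V$.
\end{itemize}
Otherwise repeated shrinking would give a bad sequence of simple sets or
a bad sequence in $Q$.

Choose a wide segment $I$ such that all classes meeting $I$ are contained
in $I_0$. Partition $I$ into the nonempty sets $E^\circ\cap I$, which are
ordinary pieces, and the least points of classes lying in $I$, which by
density are special. Lemma~\ref{forth} applies, with the wide subsegments
of $I$ as the large segments. So $I$ embeds into each of its wide
subsegments. Hence every subsegment of $I$ is either tame or equivalent
to $I$. By lemma~\ref{tame} these subsegments are wqo, so $I$ is tame, a
contradiction.
\end{proof}

\begin{theorem}\label{main}
\PCA\ proves \CLT.
\end{theorem}
\begin{proof}
Let $\langle L_s:s\in B\rangle$ be an array of $Q$-labelled countable
linear orderings. Let $L$ be the sum of the orderings
$\{a_s\}+L_s+\{b_s\}$. Give all the points $a_s$ and $b_s$ one new label,
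incomparable with the elements of $Q$. By lemmas~\ref{tame}
and~\ref{alltame} there are $s\tri t$ with $(a_s,b_s]\le_c(a_t,b_t]$. The
embedding restricts to an embedding of $L_s$ into $L_t$.
\end{proof}

\section{\CNWT\ implies \PCA}\label{rev}

In the first two lemmas we reason in \ATR\ and fix a tree
$T\subseteq\N^{<\N}$. We construct a quasi-ordering over which \CNWT\
fails, and such that any bad array in it decides which nodes of $T$ lie
on a path.

For $n\ge1$, let $D_n$ be the set of sequences of length at most $n$ with
entries less than $n$. A \emph{state} is a pair $p=(n,d)$ with $n\ge1$
and $d\colon D_n\to\N\cup\{\infty\}$. For $q=(m,d')$ and $1\le n<m$, let
$\pi_n(q)=(n,d)$, where
\begin{equation}\label{rec}
d(u)=\begin{cases}0&\text{if }u\notin T,\\
1+\max_{i<n}d'(u\conc\langle i\rangle)&\text{if }u\in T.\end{cases}
\end{equation}
Write $p\to q$ if $p=\pi_n(q)$ for some $n<m$.

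For $Y\in\Sq\N$, let $\hgt_Y(u)\in\N\cup\{\infty\}$ be the number of
nonempty levels of the finitely branching tree
\[\{v\mid u\conc v\in T\land\forall j<\lh(v)\ v(j)<Y(j)\}.\]
This is non-decreasing in $Y$ for the pointwise order. It obeys the
recursion \eqref{rec}, with $Y(0)$, $\hgt_Y$ and $\hgt_{Y^-}$ in place of
$n$, $d$ and $d'$. Suppose $p_0\to p_1\to\cdots$ and $p_j=(Y(j),d_j)$.
Induction on $k$ shows, for all $j$ and $u\in D_{Y(j)}$ at once, that
$d_j(u)\ge k$ exactly when $\hgt_{Y^{-j}}(u)\ge k$. Hence
\begin{equation}\label{sound}
d_0(u)=\hgt_Y(u)\qquad\text{for all }u\in D_{Y(0)}.
\end{equation}

Give the states distinct codes $\#p\in\N$, so that $\#(n,d)$ is at least
as large as every finite value of $d$. Following Pouzet (see \cite{Ma2}),
define $\preceq$ by recursion on $\#p$. Put $p\preceq q$ if $p=q$, or if
the following three conditions hold:
\begin{itemize}
\item $\#p<\#q$;
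\item $p\to q$ fails;
\item $r\preceq q$ for all $r\preceq p$ with $\#r<\#p$.
\end{itemize}
The third condition makes $\preceq$ transitive. Let $Q$ be the set of
states with this ordering.

\begin{lemma}\label{badseq}
There are $Q$-sequences $\tau_1,\tau_2,\dots$ of length less than
$\omega^\omega$ such that $\tau_n\nleq_c\tau_m$ for all $n<m$.
\end{lemma}
\begin{proof}
Say that $(n,d')$ \emph{refines} $(n,d)$ if $d'(u)=d(u)$ whenever $d(u)$
is finite. By \eqref{rec}, each $\pi_n$ preserves refinement. Let $r(p)$
be the number of infinite values in $p$.

Define $\sigma_p$ by recursion on $r(p)$. If $r(p)=0$, it is a single
point labelled $p$. Otherwise list the proper refinements of $p$ as
$p_0,p_1,\dots$, each infinitely often. Let $\sigma_p$ be
$\sigma_{p_0}+\sigma_{p_1}+\cdots$ followed by a point labelled $p$.
Formally this is the Kleene--Brouwer ordering of a labelled tree of
finite height, and its length is at most $\omega^{r(p)}+1$.

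Each point with label $q$ is the last point of a convex copy of
$\sigma_q$. The first point of this copy is not a limit. All labels in
the copy refine $q$, and every proper refinement of $q$ occurs cofinally
below its last point.

Let $\tau_n=\sigma_{(n,d)}$, where $d$ is constantly $\infty$. Suppose
that $n<m$ and that $f$ is a continuous embedding of $\tau_n$ into
$\tau_m$. Consider the points $x$ of $\tau_n$ such that
$\pi_n(\ell(f(x)))$ refines $\ell(x)$. The last point of $\tau_n$ is one
of them. Choose one with $r(\ell(x))$ least, and put $p=\ell(x)$ and
$q=\ell(f(x))$.

Since $p\preceq q$ and $p\ne q$, we do not have $p\to q$. So
$p'=\pi_n(q)$ is a proper refinement of $p$, and $x$ is a limit of points
labelled $p'$. By continuity, one of these points $x'$ is sent into the
copy of $\sigma_q$ ending at $f(x)$. Then $\ell(f(x'))$ refines $q$, and
so $\pi_n(\ell(f(x')))$ refines $p'=\ell(x')$. As $r(p')<r(p)$, this
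contradicts the choice of $x$.
\end{proof}

\begin{lemma}\label{decode}
If $Q$ is not bqo, the set of nodes of $T$ lying on a path exists.
\end{lemma}
\begin{proof}
Let $g_0$ be a bad array in $Q$. Let $g_{k+1}(X)$ be the state $r$ of
least code such that $r\preceq g_k(X)$ and $r\npreceq g_k(X^-)$. Each
$g_k$ is locally constant and bad, and $\#g_k(X)$ is non-increasing in
$k$. Let $G(X)$ be the eventual value of $g_k(X)$.

Consider the open set $U=\{X\mid\exists k\ \#g_k(X)>\#g_k(X^-)\}$.
Suppose $\Sq H\subseteq U$ for some infinite $H$, and let $k(X)$ be the
least $k$ showing that $X\in U$. This is locally constant on $\Sq H$. It
cannot decrease forever along $X,X^-,X^{-2},\dots$, so by the clopen
Ramsey theorem we may assume that $k(X)\le k(X^-)$ on $\Sq H$. Then
\[\#g_{k(X)}(X)>\#g_{k(X)}(X^-)\ge\#g_{k(X^-)}(X^-)\]
for all $X\in\Sq H$, which gives an infinite descending sequence in $\N$.
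So by the open Ramsey theorem, after restricting and reindexing, we may
assume that $U$ is empty.

Now $G(X)\npreceq G(X^-)$, and hence $\#G(X)<\#G(X^-)$. Since $G(X)$ is
the eventual value, every $r\preceq G(X)$ of smaller code satisfies
$r\preceq G(X^-)$. The definition of $\preceq$ leaves only one
possibility: $G(X)\to G(X^-)$.

Let $n(X)$ be the first coordinate of $G(X)$. We have $1\le n(X)<n(X^-)$
for all $X$. Adding $0,1,\dots,X(0)-1$ to $X$ and removing them one at a
time shows that $n(X)>X(0)$. So the sequence $Y(j)=n(X^{-j})$ lies
pointwise above $X$. By \eqref{sound}, $G(X)$ lists the values of
$\hgt_Y$ on $D_{Y(0)}$.

Suppose that $u$ lies on no path and that $u\in D_{X(0)}$. Then
$\hgt_Y(u)$ is finite by K\"onig's lemma, and
\[\hgt_X(u)\le\hgt_Y(u)\le\#G(X)\le\#g_0(X).\]
If instead $u$ lies on a path, then every sufficiently fast growing $X$
satisfies $u\in D_{X(0)}$ and $\hgt_X(u)=\infty$. Therefore $u$ lies on a
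path if and only if
\[\exists X\ \bigl(u\in D_{X(0)}\land\hgt_X(u)>\#g_0(X)\bigr).\]
The condition in parentheses is decided by a finite initial segment of
$X$, so this formula is arithmetical in $T$ and $g_0$.
\end{proof}

Lengths close to $\omega^\omega$ are needed in this argument.

\begin{lemma}\label{short}
For each fixed $n\ge1$, \ATR\ proves: if $Q$ is a countable bqo, then the
$Q$-sequences of length less than $\omega^n$ are bqo under $\le_c$.
\end{lemma}
\begin{proof}
Let $\mathcal K_n$ be the class of $Q$-sequences whose length is a
successor ordinal less than $\omega^n$. We show by external induction on
$n$ that $\mathcal K_n$ is bqo. For $n=1$ this is theorem~\ref{witness}.
Since $\le_c$ is $\Sigma^1_1$, corollary~\ref{analytic} applies to it.

A sequence of length $\omega^n+1$ is a clean $\omega$-sum of members of
$\mathcal K_n$, followed by one point. Embeddings between sequences of
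length $\omega$ are cofinal. So the corollary, together with the clopen
Ramsey theorem for the last labels, shows that the sequences of length
$\omega^n+1$ are bqo. Each member of $\mathcal K_{n+1}$ is a finite clean
sum of such sequences and members of $\mathcal K_n$. A second application
of the corollary shows that $\mathcal K_{n+1}$ is bqo.

Finally, every sequence of length less than $\omega^n$ is a clean sum of
at most $\omega$ members of $\mathcal K_n$, and we apply the corollary
once more.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) implies (2) by theorem~\ref{main}, and (3) is a special case of (2).

Assume (3). Taking $Q$ to be a single point, we see that the countable
well-orderings are wqo under embeddability. Over \RCA\ this implies \ATR\
\cite{Sh,FM}. Now let $T$ be a tree, and let $Q$ be its ordering of
states. By lemma~\ref{badseq} and (3), $Q$ is not bqo. Only sequences of
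length less than $\omega^\omega$ are used in this step. By
lemma~\ref{decode} and theorem~\ref{facts}, \PCA\ follows.

The last assertion of the theorem is lemma~\ref{short}.
\end{proof}

\end{document}
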